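# CAPACITANCE OF A DOUBLE HETEROJUNCTION IN STRONG IN-PLANE MAGNETIC FIELDS: EXACT MANY-BODY RESULTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-field limit of the capacitance of a GaAs/AlGaAs double heterojunction is derived from the many-electron Coulomb Hamiltonian, with no mean-field or local-density approximation. The field presses the electrons onto the interfaces, but the limit is not the parallel-plate capacitor proposed by Jungwirth and Smrčka. Each layer becomes a gas of distinguishable charges which move only along the field. The compressibility of this gas is proved to be negative at every density. Widely separated layers therefore behave as plates lying closer together than the interfaces, by a length for which an explicit lower bound is given.

## 1. Introduction

The electron gas at a GaAs/AlGaAs interface is about 10 nm thick. A magnetic field in the plane of the gas couples the motion along the interface to the motion across it, and so displaces the electron charge. When two such layers face each other across a wide GaAs well, the displacement affects their mutual capacitance.

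Jungwirth and Smrčka [1] computed this capacitance for one structure, using the Hartree approximation with a local exchange-correlation potential. They found a maximum near 1.75 T followed by a decrease, whose end point they estimated by placing ideal plates at the interfaces. The magnetocapacitance of gated layers was later measured [2] and reproduced by calculations of the same kind [3]. The mathematical studies of slabs in parallel fields known to us also concern mean-field equations [4,5].

Correlations can raise a capacitance above its geometrical value by making the compressibility negative. This was predicted for dilute layers [6], observed [7], and studied in perpendicular fields [8]. At zero field the effect is lost at high density, where the Fermi energy dominates. The contribution of interlayer correlations has recently been obtained from ring diagrams [9]. To our knowledge, the limit of a strong in-plane field has not been treated with the full interaction. That is the subject of this paper.

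We set $\hbar=m^*=e^2/4\pi\varepsilon=1$, so that the unit of length is 10.2 nm in GaAs, and measure $B$ by the cyclotron frequency. The interfaces are a distance $d$ apart. A difference $V$ of electro-chemical potentials changes the layer densities from $n$ to $n\pm Q$. The capacitance of [1] and its weighted mean are

$$C(V)=\frac QV,\qquad \bar C(V)=\frac{2}{V^2}\int_0^V Q(V')\,dV' .\tag{1}$$

They coincide when the response is linear. For ideal plates both equal $C_0=1/4\pi d$.

We assume only that the band profile keeps the layers apart, in the sense of condition (6) below, and obtain three results.

**(i)** The ground-state energy $E$ of a sample of area $\Lambda^2$ satisfies

$$\lim_{B\to\infty}\lim_{\Lambda\to\infty}\frac{E}{\Lambda^2}=\Omega(V)\equiv\inf_{|Q|\le n}\left[2\pi dQ^2-VQ+\varphi(n+Q,n-Q)\right].\tag{2}$$

The inner limit may be read as an upper or a lower limit. Here $\varphi$ is the correlation energy per unit area, kinetic part included, of two planes of distinguishable electrons which move only along the field. Omitting $\varphi$ gives the estimate of [1].

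**(ii)** The energy $f(n)=\varphi(n,0)$ of one such plane is strictly concave for all $n>0$.

**(iii)** Let $V=4\pi d\nu$ with $0<\nu\le n$ fixed. As $d\to\infty$, the high-field limit of $\bar C$ obeys

$$\frac1{4\pi\bar C_\infty}=d-\ell+o(1),\qquad \ell=\frac{2f(n)-f(n+\nu)-f(n-\nu)}{2\pi\nu^2}>0 .\tag{3}$$

For $\nu=n$, the inequality $\bar C_\infty>C_0$ holds at every finite $d$ as well.

We first define $\varphi$ and prove (ii), using a simple chain of electrons to make the bounds explicit. Equation (2) is then derived from the Hamiltonian, and the capacitance is evaluated last.

## 2. General formulae

Consider $N=2n\Lambda^2$ electrons with period $\Lambda$ in $x$ and $y$. The GaAs layer $0<z<d$ lies between spacers of thickness $s\ge0$. The wave function vanishes at the outer ends of the spacers and, since tunnelling is neglected as in [1], at $z=d/2$. For a field along $y$,

$$H=\sum_i\left[\frac{(p_{x,i}+Bz_i)^2+p_{y,i}^2+p_{z,i}^2-B}{2}+W(z_i)-\frac V2\sigma(z_i)\right]+\sum_{i<j}G(\mathbf r_i-\mathbf r_j)+2\pi dn^2\Lambda^2,\tag{4}$$

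where $\sigma=1$ in the left half and $\sigma=-1$ in the right half. The periodic Coulomb potential is

$$G=-\frac{2\pi|z|}{\Lambda^2}+G',\qquad G'=\frac1{\Lambda^2}\sum_{\mathbf q\ne0}\frac{2\pi}{q}\,e^{-q|z|+i\mathbf q\cdot\mathbf r},\tag{5}$$

with in-plane wavevectors $\mathbf q$. The Zeeman energy, counted from its lower level, is non-negative and vanishes in our trial states, so it can be omitted.

The bounded potential $W$ describes the band offsets and the fixed charges. It is continuous on $[0,d]$, with $W(0)=W(d)=0$. We require

$$W(z)\ge|V|\,\frac{\min(z,d-z)}{d}\ \text{ in GaAs},\qquad W(z)\ge4\pi n\,\mathrm{dist}(z,[0,d])\ \text{ in the spacers}.\tag{6}$$

For symmetric donors and an acceptor density $N_a$, one has $W=2\pi N_az(d-z)$ in GaAs, so the first condition is $|V|\le\pi N_ad^2$. The second requires a band offset of at least $(4\pi n+2\pi N_ad)s$. In [1] the offset is 225 meV, while $4\pi ns\approx135$ meV and the acceptor term is small.

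To define $\varphi$ we adapt the construction of the uniform electron gas by Lewin, Lieb and Seiringer [10]. A *cluster* is a statistical mixture of states of a bounded number of distinguishable electrons in a bounded region. In each state, every electron has a definite coordinate $x_i$ and lies on one of the planes $z=0,d$. The coordinates $y_i$ are described by a normalized wave function $\Phi$. The kinetic and indirect Coulomb energies are

$$T=\Big\langle\frac12\sum_i\int|\partial_{y_i}\Phi|^2\Big\rangle,\qquad U=\Big\langle\sum_{i<j}\frac1{r_{ij}}\Big\rangle-\frac12\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{|\mathbf r-\mathbf r'|},\tag{7}$$

where $\rho$ is the mean density. The translates of $\rho$ over some lattice, with one basis vector along $y$, must add up to constant sheet densities $n_L,n_R$. Then $\varphi(n_L,n_R)$ is the infimum of $T+U$ divided by the cell area.

Both $T$ and $U$ are additive for independent clusters, so any lattice may be replaced by a sublattice. A slight compression and shear make the basis vectors rational. The densities are then restored by deleting each electron independently with a small probability. These operations change $T$ and $U$ continuously. Square lattices of integer period therefore suffice, and any two clusters can be given the same lattice. Placing independent clusters on the two planes yields

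$$\varphi(n_L,n_R)\le f(n_L)+f(n_R).\tag{8}$$

We now examine the energy per electron of one plane, $w(n)=f(n)/n$. Following Onsager [11], split $1/r$ into $\mathrm{erf}(\sqrt{\pi n}\,r)/r$ and a positive remainder. The first part is positive definite, so its contribution to $U$ is at least minus its self-energy, which is $\sqrt n$ per electron. The remainder has integral $2/\sqrt n$. Since $\rho\le n$, it also contributes at least $-\sqrt n$ per electron. Thus

$$w(n)\ge-2\sqrt n.\tag{9}$$

A dilation from density 1 to density $n$ multiplies $T$ by $n$ and $U$ by $\sqrt n$. Hence $w/\sqrt n$ is an infimum of non-decreasing linear functions of $\sqrt n$. In particular, $w$ is continuous.

The central observation is that stretching a cluster across the field, or shearing it along the field, costs no kinetic energy. For a vector $\mathbf X\in\mathbb R^3$ with $t=(X_1^2+X_2^2)^{1/2}>0$, apply the map

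$$(x,y)\to(tx,\;y+X_3x).$$

Because the $x_i$ are definite, $\Phi$ is only translated. The density becomes $n/t$. For two points originally separated by $(x,y)$, the Coulomb kernel becomes

$$\frac1{\sqrt{t^2x^2+(y+X_3x)^2}}=\frac1{|x\mathbf X+y\mathbf e_3|}.\tag{10}$$

This is a harmonic function of $\mathbf X$ for $t>0$. On compact sets it is bounded by a multiple of the original kernel, so both terms of $U$ are harmonic too. (The same identity makes the Epstein zeta function an eigenfunction of the hyperbolic Laplacian [12].)

Start from a nearly optimal cluster at density $n$. The energy per electron of the deformed cluster is at least $w(n/t)$. Its mean over a sphere of radius less than 1 about $\mathbf X=(1,0,0)$ equals the undeformed value. The spherical mean of $w(n/t)$ therefore cannot exceed $w(n)$.

Since $n$ is arbitrary, $w(1/t)$ is a superharmonic function of $\mathbf X$. It depends only on $t$, so $(t\partial_t)^2w\le0$ in the sense of distributions. In other words, *$w$ is a concave function of $\ln n$.*

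Let $\kappa(n)=-dw/d\ln n$, taken as a left derivative. This function is non-decreasing, and $f'=w-\kappa$. Comparing the slope with a chord and using (9), we find

$$f''(n)\le-\frac{\kappa(n)}n,\qquad \kappa(n)\ge\frac{-w(n)-2\sqrt{n'}}{\ln(n/n')}\quad\text{for every }n'<n.\tag{11}$$

It remains to show that $w<0$, for which a simple model is enough. Take a chain of $M$ electrons with spacing $P$. Their common coordinate $x$ is uniformly distributed over a strip of width $b=1/nP$. Put $y_j=P(j+u_j+u_0)$, where $u_0$ is a random offset uniform on $(0,1)$. Give each $u_j$, $j\ge1$, the wave function $\sqrt{30}\,u(1-u)$ on $(0,1)$. This is a cluster of density $n$, with $T=5M/P^2$.

Let $\gamma$ be Euler's constant and $\tau=u_1-u_2$. The pair energy is

$$\frac1P\sum_{k=1}^{M-1}(M-k)\Big\langle\frac1{k+\tau}\Big\rangle=\frac MP\,(\ln M+\gamma-1+c_1)+o(M),\qquad c_1=\sum_{k\ge1}\Big\langle\frac{\tau^2}{k(k^2-\tau^2)}\Big\rangle .$$

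Since $1+\tau\ge2\sqrt{u_1(1-u_2)}$ and $\langle u^{-1/2}\rangle=32/21$,

$$c_1\le\zeta(3)\left[\langle(1+\tau)^{-1}\rangle-1\right]\le\tfrac{71}{441}\,\zeta(3)<0.2 .$$

The mean of $\ln|x-x'|$ across the strip is $\ln b-3/2$. The second term of $U$ is therefore $-(M/P)[\ln(2MP/b)+1/2]+o(M)$. Letting $M\to\infty$ and using $\gamma+c_1-3/2<-\ln2$, we obtain

$$w(n)\le\frac5{P^2}-\frac{\ln(4nP^2)}{P}\qquad\text{for every }P>0.\tag{12}$$

The right side is negative for large $P$. Equation (11) with small $n'$ then gives $\kappa>0$ at every density, which proves (ii).

## 3. High-field confinement

Transverse coordinates are known to become classical in strong fields, for example in atoms [13]. Here we must also locate the electrons and control an infinite system. We do this in three steps. Constants denoted by $A$ do not depend on $\Lambda$ or $B$.

*(a) Transfer to the interfaces.* The transverse kinetic energy in (4) is at least $B/2$. For a lower bound we drop the excess and give up antisymmetry. The $x_i,z_i$ then become parameters, and only $\Phi(y_1,\dots,y_N)$ remains.

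We now use Poincaré's sweeping method [14]. Move one electron to the random point where a Brownian path from its position first meets $z=0$ or $z=d$. The law of the displacement does not depend on $y_i$. Thus $\Phi$ is only translated and the kinetic energy is unchanged.

For an electron in GaAs the mean repulsion cannot increase, because $G$ is superharmonic. The electron changes sides with probability $\min(z,d-z)/d$, at a cost of at most $|V|$.

For an electron at $z<0$, the function $G(\mathbf r-\mathbf r_j)+2\pi|z|/\Lambda^2$ is superharmonic and bounded below in that half-space. Its mean repulsion therefore rises by at most $2\pi N|z|/\Lambda^2=4\pi n|z|$. The other spacer is treated in the same way.

By (6), the loss of $W$ pays for the move in every case. After sweeping all electrons in turn, we have, for every $B$,

$$E\ge\min_{N_L+N_R=N}\left[\Lambda^2(2\pi dQ^2-VQ)+\mathcal E(N_L,N_R)\right],\qquad Q=\frac{N_L-N_R}{2\Lambda^2}.\tag{13}$$

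Here $\mathcal E$ is the infimum of $\frac12\sum p_{y,i}^2+\sum_{i<j}G'$ for distinguishable electrons on the two planes. A constant $\Phi$ with random $x_i$ shows that $\mathcal E\le0$.

*(b) Reduction to clusters.* We use a sliding window, in the spirit of [15]. Take a state of energy at most $\mathcal E+1$ and average it over in-plane translations. Choose a smooth, compactly supported $\chi$ with $\sum_{\mathbf k\in\mathbb Z^2}\chi^2(\mathbf r-\mathbf k)=1$. Let $a(\mathbf r)$ be the autocorrelation of $\chi^2$. Given $\delta>0$, we can arrange that $1-\delta\le a(0)\le1$.

Keep each electron with probability $\chi^2(\mathbf r_i/R)$, where $R\ll\Lambda$. That is, multiply $\Phi$ by $\chi$ for each kept electron and by $(1-\chi^2)^{1/2}$ for each discarded one, whose coordinates become labels of the mixture. The result is a cluster of period $R$ with the original densities. Its kinetic energy per area exceeds the original one by $O(R^{-2})$, since the cross term $\int\chi\,\partial_y\chi$ vanishes.

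To compare the Coulomb energies, split $1/r$ into $v=e^{-r}/r$ and $(1-e^{-r})/r$. Let $\Pi_{\sigma\sigma'}\ge0$ be the pair densities, with $\sigma,\sigma'=L,R$. Let $\rho_\sigma(\mathbf q)=\sum_{i\in\sigma}e^{-i\mathbf q\cdot\mathbf r_i}$ and $S_\pm=\langle|\rho_L\pm\rho_R|^2\rangle/2\Lambda^4$. The interaction energy per area of the periodic state is

$$\frac12\sum_{\sigma\sigma'}\int(\Pi_{\sigma\sigma'}-n_\sigma n_{\sigma'})\,v_{\sigma\sigma'}\,d^2r+\frac12\sum_{\mathbf q\ne0,\,\pm}S_\pm K_\pm-n+o(1),\tag{14}$$

where

$$K_\pm(q)=g_\pm(q)-g_\pm\big(\sqrt{q^2+1}\big)>0,\qquad g_\pm(q)=\frac{2\pi}q\big(1\pm e^{-qd}\big).$$

As the total energy is at most 1, (14) gives $\sum S_\pm K_\pm\le A$, with $A$ independent of $d$.

The value of $U/R^2$ for the cluster follows from (14) by three replacements. The kernel $v$ becomes $a(\mathbf r/R)v$, the term $-n$ becomes $-a(0)n$, and $K_\pm$ becomes the convolution $K_\pm*\alpha_R$. Here $\alpha_R(\mathbf p)=R^2\alpha(R\mathbf p)$, and $\alpha=\hat a/4\pi^2$ is non-negative, decreases rapidly and has integral $a(0)$. Since $\Pi\ge0$ and $a\le1$, the first two replacements add at most $A\delta$ when $R$ is large.

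For the third we claim that, for $R\ge1$,

$$K*\alpha_R\le K\left[1+\frac AR+A\min\Big(qR,\frac1{qR}\Big)\right]\tag{15}$$

for each of the kernels $K_-$, $K_+$ and $K_0=(K_++K_-)/2$.

The kernel $K_-$ lies between positive multiples of $(1+q)^{-3}$, and $|\nabla K_-|\le AK_-$. Hence $|K_-(\mathbf q-\mathbf p)-K_-(\mathbf q)|\le Ap(1+p)^3K_-(\mathbf q)$, which gives (15).

The other two kernels lie between positive multiples of $q^{-1}(1+q)^{-2}$, and $|\nabla K|\le AK/q$. For $qR\le1$ their convolution is at most $AR\le AqR\,K$. For $qR>1$, the region $p<q/2$ contributes at most $K(1+A/qR)$ by the gradient bound. In the remaining region $\alpha_R\le AR^{-5}p^{-7}$, so its contribution is at most $AR^{-5}q^{-6}\le AK/qR$. This proves (15).

Let $R$ run through $2^J,2^{J+1},\dots,2^{2J}$. For any $q$, the values of $\min(qR,1/qR)$ sum to at most 4. For at least one $R$, the third replacement therefore adds no more than $A/J$. Taking $\Lambda\to\infty$, then $J\to\infty$ and then $\delta\to0$, we obtain, uniformly in $N_L$,

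$$\mathcal E/\Lambda^2\ge\varphi(n_L,n_R)-o(1).\tag{16}$$

Together with (13), this is the lower bound in (2).

The same argument separates distant layers. Regard the two planes of the window as two separate clusters. Their energy contains $K_0*\alpha_R$ in place of $K_\pm*\alpha_R$, and $K_0$ does not depend on $d$. It also lacks the interlayer term of the first sum in (14), which is at least $-2\pi n^2e^{-d}$.

Fix $\delta$ and $J$. For $q<q_0$ we have $K_\pm\ge g_-(q_0)-2\pi$. This exceeds $K_0*\alpha_R\le AR$ for all $R\le2^{2J}$ if $q_0$ is small and $d$ is large. For $q\ge q_0$, the ratio $K_\pm/K_0$ tends uniformly to 1 as $d\to\infty$, and (15) applies. Thus

$$\mathcal E/\Lambda^2\ge f(n_L)+f(n_R)-\eta(d)-o(1),\qquad \eta(d)\to0\ \text{ as }d\to\infty.\tag{17}$$

*(c) A fermionic trial state.* Fix a cluster of period $R$, with densities $n\pm Q$ and at most $m$ electrons. Contract it in the plane by a factor $\lambda\in[1-2\delta,1-\delta]$ and put an independent copy in every cell.

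Colour the cells periodically with colours $k=0,\dots,j^2-1$, where $j$ is so large that clusters of the same colour are well separated. For large $\Lambda$, we can choose $\lambda$ so that $j\lambda R$ divides $\Lambda$. All estimates below are uniform in $\lambda$.

Place electron $i$ of a cluster of colour $k$ inside GaAs, at a distance $(km+i)h$ from its interface, with $h$ small. Its transverse orbital is the lowest-Landau-level Gaussian $u$ centred there and at $x_i$, multiplied by a smooth cutoff $\xi$. The cutoff equals 1 near the centre and vanishes beyond radius $h/3$. The excess transverse energy is

$$\frac{\int|u|^2|\nabla\xi|^2}{2\int|u|^2\xi^2}\to0\qquad(B\to\infty).$$

We keep $\Phi$ for the motion along $y$ and polarize all spins. Different electrons occupy disjoint regions of space, so antisymmetrization changes no term of the energy.

By independence, the interaction energy is the sum of the indirect energies of the clusters and the direct energy of the total mean density. Within a cluster, $G=1/r+O(1/\Lambda)$. The total mean density has period $j\lambda R$, so its energy per area depends on $\Lambda$ only through $\lambda$.

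Now let $B\to\infty$ and then $h\to0$. Electrons of one cluster have different heights, so their pair energies first converge to those of point charges. Within a layer these are at most the coplanar values. Between layers they converge uniformly as $h\to0$. The direct terms converge because the Coulomb energy of two bounded sheet densities is continuous in their relative displacement. The energy of $W$ tends to zero. Including the constant in (4), the energy per area is in the limit at most

$$2\pi dQ^2-VQ+(T+U)/R^2+O(\delta).\tag{18}$$

It remains to fix the electron number. In this mixture it is a sum $N'\le A\Lambda^2$ of independent bounded variables, with mean $N/\lambda^2>N$. The one-body energy of any component is at least $-AN'$. The same holds for its pair energy. Indeed, in the splitting of step (b), $v$ is positive, while the other part is a bounded positive definite kernel plus a $\mathbf q=0$ term of size $O(\Lambda^{-2})$.

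If $N'\ge N$, trace out $N'-N$ electrons. This multiplies the two energies by $N/N'$ and $N(N-1)/N'(N'-1)$, and so costs at most $A(N'-N)$. The mean cost is $O(\delta\Lambda^2)$.

If $N'<N$, replace the component by a Slater determinant of $N$ plane waves with a fixed profile in $z$. Its energy is $O(\Lambda^2)$ at fixed $B$. By Chebyshev's inequality, the probability of this case vanishes as $\Lambda\to\infty$.

Hence (18) also bounds the limit of $E/\Lambda^2$. Letting $\delta\to0$ and optimizing over clusters completes the proof of (2).

## 4. Capacitance

The energy $E$ is concave in $V$, with slope $-\Lambda^2Q$. By (2), the charge therefore tends to $-\Omega'(V)$ wherever this derivative exists inside the range allowed by (6). Likewise,

$$\bar C_\infty(V)=\frac{2\,[\Omega(0)-\Omega(V)]}{V^2}.\tag{19}$$

Both limits are independent of the shape of $W$.

Consider first a wide structure, with $V=4\pi d\nu$. For uniform acceptors, the first condition in (6) reads $N_ad\ge4\nu$. Equations (8), (13) and (17) give

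$$\min_{|Q|\le n}\left[2\pi d(Q-\nu)^2+f(n+Q)+f(n-Q)\right]-\eta(d)\le\Omega(V)+2\pi d\nu^2\le f(n+\nu)+f(n-\nu).\tag{20}$$

Since $f$ is continuous, the two sides have the same limit as $d\to\infty$. Inserting this limit, and its value at $\nu=0$, into (19) gives (3).

Integrating (11) twice shows that

$$\ell\ge\frac1{2\pi\nu^2}\int_{-\nu}^{\nu}(\nu-|u|)\,\frac{\kappa(n+u)}{n+u}\,du>0,\qquad \liminf_{\nu\to0}\ell\ge\frac{\kappa(n)}{2\pi n}.\tag{21}$$

The density used in [1], $1.6\times10^{11}\,\mathrm{cm^{-2}}$, is $n=0.166$ in our units. Taking $P=7$ in (12) gives $w\le-0.395$. Taking $n'=n/25$ in (11) then gives $\kappa\ge0.072$. The small-signal reduction of the plate distance is thus at least 0.069 in our units, or 0.7 nm.

At low density the result can be made nearly sharp. The scaling argument of section 2 shows that $w/\sqrt n$ has a limit $-c$ as $n\to0$, and (9) gives $c\le2$. Apply (16) to narrow wave packets on lattices which fit the periodic box and approach the triangular lattice. Its Madelung energy, $-1.9605\sqrt n$ per electron [16], gives $c\ge1.96$. For $n\to0$, followed by $\nu/n\to0$,

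$$\ell\sqrt n\to\frac{3c}{8\pi},\qquad 0.233<\frac{3c}{8\pi}<0.239 .$$

This recovers the classical law of [6]. The bound (21) shows that in the high-field limit the sign of that law persists at all densities.

If interlayer correlations are left out, as they are in [1], neither the average in (1) nor the limit of large $d$ is needed. Then (8) is an equality, and a minimizer $0<Q<n$ of (2) satisfies

$$V=4\pi dQ+f'(n+Q)-f'(n-Q)<4\pi dQ .$$

Hence $C>C_0$ at each such charge.

Finally we keep all correlations and take any finite $d$. Let $V_0=4\pi dn$, the voltage which would just empty one ideal plate, and assume that (6) holds there. The choice $Q=n$ in (2) gives

$$\Omega(V_0)\le-2\pi dn^2+f(2n).\tag{22}$$

To bound $\Omega(0)$, denote the right side of (13) at $V=0$ by $F(d)$, and choose $D>d$. Shift the whole right layer rigidly by the displacement of a Brownian path which starts at $z=d$ and stops at $z=0$ or $z=D$. The kinetic and intralayer energies are unchanged. So is the mean interlayer energy, since for each Fourier component

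$$e^{-qd}=\frac{\sinh q(D-d)}{\sinh qD}+\frac{\sinh qd}{\sinh qD}\,e^{-qD}.$$

The layers merge with probability $1-d/D$ and are otherwise a distance $D$ apart. The term $2\pi dQ^2$ is linear in $d$, so

$$F(d)\ge(1-d/D)\,\mathcal E(N,0)+(d/D)\,F(D).$$

Using (13), (16) and (17), we find that for large $D$

$$\Omega(0)-f(2n)\ge\frac dD\left[2f(n)-f(2n)-o(1)\right].\tag{23}$$

The bracket is positive for sufficiently large $D$, because $2f(n)-f(2n)\ge2n\kappa(n)\ln2$. Equations (22) and (23) give $\Omega(0)-\Omega(V_0)>2\pi dn^2$. By (19), this is $\bar C_\infty(V_0)>C_0$, and the proof of (iii) is complete.

## 5. Summary

The high-field limit of a double heterojunction has been obtained from the full effective-mass Coulomb Hamiltonian. The electrons collect on the interfaces, as anticipated in [1]. The field removes their Fermi energy but leaves their correlation energy.

The limiting energy per electron of a layer is concave in the logarithm of the density, and its compressibility is negative at every density. The mean capacitance consequently exceeds the parallel-plate value. This holds at each fixed transferred charge when the layers are far enough apart, and at the depletion voltage for any separation.

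We have not obtained rates of convergence in $B$ or $d$, and the argument says nothing about the maximum at intermediate fields. At fixed $d$ and vanishing voltage, where interlayer correlations may oppose charging, the sign of the correction remains open.

## References

[1] T. Jungwirth and L. Smrčka, Superlattices and Microstructures **13**, 499 (1993); arXiv:cond-mat/9308017.

[2] J. Hampton, J. P. Eisenstein, L. N. Pfeiffer and K. W. West, Solid State Commun. **94**, 559 (1995).

[3] T. Jungwirth and L. Smrčka, arXiv:cond-mat/9501041.

[4] F. Delebecque-Fendt and F. Méhats, arXiv:0902.1005.

[5] C. J. García-Cervera, S. Lahbabi and A. Maichine, arXiv:2509.09049.

[6] M. S. Bello, E. I. Levin, B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **53**, 822 (1981).

[7] J. P. Eisenstein, L. N. Pfeiffer and K. W. West, Phys. Rev. Lett. **68**, 674 (1992).

[8] B. Skinner and B. I. Shklovskii, arXiv:1210.1212.

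[9] D. Zverevich, A. F. Morpurgo and A. Levchenko, arXiv:2607.27406.

[10] M. Lewin, E. H. Lieb and R. Seiringer, J. Éc. polytech. Math. **5**, 79 (2018); arXiv:1705.10676.

[11] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[12] A. Terras, *Harmonic Analysis on Symmetric Spaces and Applications I* (Springer, 1985).

[13] E. H. Lieb, J. P. Solovej and J. Yngvason, Commun. Pure Appl. Math. **47**, 513 (1994).

[14] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).

[15] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[16] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).
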